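\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pd}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of modified wave operators]{A short construction of modified wave operators for nonlinear Schr\"odinger equations in the subcritical long range regime}
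\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shen and Wu on modified wave operators for $i\partial_tu+\frac12\Delta u=\lambda|u|^pu$, $0<p<2/d$, with nonvanishing analytic final data. We keep their asymptotic profiles, and replace their normal form and their two Picard series by one contraction, valid for all $p$ in this range. The linear estimate behind the contraction consists of two applications of Fubini's theorem.

The proof also gives a stronger statement. The final data need not be small, and uniqueness holds among all solutions whose phase correction tends to zero in some analytic norm, at any rate.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and the main theorem}

This paper concerns the final-state problem for the nonlinear Schr\"odinger equation
\begin{equation}\label{eq:nls}
i\pd_tu+\frac12\Delta u=\la|u|^pu,\qquad \la\in\R,\qquad x\in\R^d,
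\end{equation}
in any dimension $d\ge1$ and with a subcritical long-range power
\[
0<p<\frac2d.
\]
For $p\le2/d$, nontrivial solutions are not asymptotically free, as was shown by Strauss \cite{Strauss} and Barab \cite{Barab}. One prescribes instead a modified free wave $u_{\rm mod}$ and asks two questions:
\begin{itemize}
\item (Existence) Is there a solution with $\norm{u(t)-u_{\rm mod}(t)}_{L^2}\to0$ as $t\to\infty$?
\item (Uniqueness) In which class is it determined by $u_{\rm mod}$?
\end{itemize}

For the critical power $p=2/d$ and small final data, these questions were answered by Ozawa \cite{Ozawa} when $d=1$ and by Ginibre-Ozawa \cite{GO} when $d=2,3$. Ginibre-Velo \cite{GV} treated Hartree type equations in Gevrey spaces, including the one-dimensional cubic equation with large analytic data. Shen-Wu \cite{SW2} recently reached large data in weighted $L^2$ spaces for $p=2/d$ and $d\le3$.

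Below the critical power, Hayashi-Kaikina-Naumkin \cite{HKN} obtained large-time asymptotics for a class of nonvanishing analytic Cauchy data in one dimension. Kawamoto-Mizutani \cite{KM} solved the final-state problem for large data in weighted $L^2$ spaces when $d=1$, $\la>0$ and $4/\sqrt7<p<2$. The whole range $0<p<2/d$ was covered by Shen-Wu \cite{SW}, for small, nonvanishing, analytic final data. Their introduction contains a fuller history.

As far as we know, the proof in \cite{SW} is the only one available for that theorem. For $p>1/d$ it sums a Picard series, allotting a part of the analytic radius to each order. For $p\le1/d$ it first builds a nonlinear normal form as a double series, and then sums a second, graded Picard series by multilinear estimates on ordered time integrals. We show that a contraction in a suitable norm does all of this work. The only result that we use without proof is the $L^2$ Cauchy theory for \eqref{eq:nls}, stated in Section \ref{sec:phase}.

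\subsection{Main results}

Set
\[
\al:=\frac{dp}2\in(0,1),\qquad \gamma:=\frac{1-\al}\al.
\]
A \emph{phase} is a complex-valued function $\Phi(t,y)$, defined for large $t$ and $y\in\R^d$, of class $C^1$ in $t$ and $C^2$ in $y$. It determines the wave
\[
u_\Phi(t,x):=\frac1{(it)^{d/2}}e^{\frac{i|x|^2}{2t}}e^{\Phi(t,x/t)}.
\]
Write $Q(\Phi):=\Delta\Phi+\nabla\Phi\cdot\nabla\Phi$. By direct substitution, $u_\Phi$ solves \eqref{eq:nls} if and only if the residual
\begin{equation}\label{eq:residual}
\cR(\Phi):=i\pd_t\Phi+\frac1{2t^2}Q(\Phi)-\la t^{-\al}e^{p\re\Phi}
\end{equation}
vanishes. As in \cite{SW}, we work in the analytic Wiener spaces $\A^k_\rho$, with norms
\[
\norm f_{\A^k_\rho}:=\int_{\R^d}e^{\rho\jb\xi}\jb\xi^k|\widehat f(\xi)|\dd\xi,\qquad k,\rho\ge0.
\]

\begin{defn}[Admissible final data]\label{def:data}
Let $\rho_0>0$ and $\Psi\in C^\infty(\R^d)$. The final datum $W=e^\Psi$ is admissible if
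\[
W\in L^2,\qquad \nabla\Psi\in\A^0_{\rho_0},\qquad |W|^p\in\A^0_{\rho_0}.
\]
\end{defn}

Every datum allowed by \cite[Definition 1.1]{SW} is admissible, and so is every nonzero multiple of it. Examples are given in \cite[Appendix A]{SW}.

\begin{defn}[Solution class]\label{def:class}
A final-state correction of a phase $\Phi$ is a function $Z$ such that, for some $T\ge2$ and some $\rho>0$,
\[
Z\in C^1([T,\infty);\A^0_\rho),\qquad \cR(\Phi+Z)=0,\qquad \lim_{t\to\infty}\norm{Z(t)}_{\A^0_\rho}=0.
\]
The solution class of $\Phi$ consists of the global $L^2$ solutions of \eqref{eq:nls} which, for large $t$, equal $u_{\Phi+Z}$ for some final-state correction $Z$.
\end{defn}

\begin{thm}[Modified wave operators]\label{thm:main}
Let $d\ge1$, $0<p<2/d$ and $\la\in\R$, and let $W=e^\Psi$ be an admissible final datum of any size. Choose the phase $\Phi$ as follows.
\begin{enumerate}
\item If $1/d<p<2/d$, take the ODE-type phase
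\[
\Phi(t,y)=\Psi(y)-i\la\frac{t^{1-\al}-1}{1-\al}|W(y)|^p.
\]
\item If $0<p\le1/d$, take the Fuchsian phase
\[
\Phi(t,y)=L^{(\mu)}(t^{-\al},y)-it^{1-\al}S^{(\mu)}(t^{-\al},y).
\]
Here $\mu>\gamma$ is any integer, and $L^{(\mu)}$ and the real-valued $S^{(\mu)}$ are the explicit finite sums of Definition \ref{def:profile}, with $C_+=0$.
\end{enumerate}
Then the solution class of $\Phi$ contains exactly one solution $u$, and
\[
\norm{u(t)-u_\Phi(t)}_{L^2}\to0,\qquad t\to\infty.
\]
In case \textup{(2)}, $u$ does not depend on $\mu$. Moreover, $u$ belongs to the ODE-type class of \cite{SW} in case \textup{(1)}, and to the Fuchsian classes of \cite{SW} in case \textup{(2)}, and it is unique in each of them.
\end{thm}

\begin{remark}[Comparison with \cite{SW}]
The modified wave operator is the map $\Psi\mapsto u(0)$. For $\la=1$, the waves $u_\Phi$ in (1) and (2) are those called $u_{\rm ODE}$ and $u_{\rm eik}$ in \cite{SW}, so Theorem \ref{thm:main} contains \cite[Theorem 1.2]{SW}. The classes of \cite{SW} prescribe decay rates for $Z$; we recall them in Section \ref{sec:final}. The $L^q$ asymptotics of \cite[Theorems 3.2 and 4.4]{SW} are contained in Theorem \ref{thm:profile} below.
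\end{remark}

\subsection{Main ideas}

We take from \cite{SW} the logarithmic unknown, the spaces $\A^k_\rho$ and the Fuchsian profiles. We also use their observation that, in the equation for a correction $Z=X+iY$, the long-range term is purely imaginary and depends only on $X$. The essential part of that equation is
\begin{equation}\label{eq:model}
\pd_tX=-\frac1{2t^2}\Delta Y,\qquad \pd_tY=-\la pt^{-\al}|W|^pX.
\end{equation}
The first equation loses two derivatives, and the second has a coefficient which is not integrable in time. We proceed as follows.
\begin{itemize}
\item \emph{(The two defects are averaged).} We give $t^{1-\al/2}X$ the same weight as $\jb\nabla Z$. Each coupling in \eqref{eq:model} then loses one derivative and has the integrable coefficient $t^{-1-\al/2}$. Nothing has to be removed by a normal form.
\item \emph{(A moving radius recovers the derivative).} We let the analytic radius increase at a speed proportional to $t^{-1-\al/2}$ on $[T,\infty)$. A time integration then gains one derivative and a factor $T^{-\al/2}$. This factor gives the contraction, whatever the size of $W$.
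\item \emph{(Only very accurate profiles are corrected).} We solve the equation around a Fuchsian profile of high order. The profiles of lower order, among them the ODE-type profile, differ from it by explicit decaying terms.
\end{itemize}

These devices have precedents. A time-dependent radius was used in long-range scattering by Ginibre-Velo \cite{GV}, and in WKB analysis by Carles-Gallo \cite{CG} and Ferriere \cite{Ferriere}. The use of Fourier-$L^1$ norms integrated in time is familiar from the Navier-Stokes equations; see Lei-Lin \cite{LL}. Giving the phase one more derivative than the amplitude is standard in Grenier's approach to the semiclassical limit \cite{Grenier}. For $d=1$ and $\la>0$, the same relative weight $t^{1-\al/2}$ occurs in the modified energy of Kawamoto-Mizutani \cite{KM}. Expanding to high order before solving is the usual practice for Fuchsian equations \cite{Kichenassamy}. Our contribution is to combine them in the pair of norms \eqref{eq:norms}, for which both the linear and the nonlinear estimate are elementary.

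\section{Preliminaries}

\subsection{Notation}

We use $\widehat f(\xi)=(2\pi)^{-d/2}\int e^{-iy\cdot\xi}f(y)\dd y$ and $\jb\xi=(1+|\xi|^2)^{1/2}$. Constants implied by $\lsm$ may depend on the data and on the fixed parameters, but never on $t$ or $T$. We set $\A:=\bigcap_{\rho<\rho_0}\A^0_\rho$. For a function $f(t,y)$ given on a half-line in $t$, the notation
\[
f=O(h(t))
\]
means that, for every $\rho<\rho_0$, $f$ is continuous in $t$ with values in $\A^0_\rho$ and $\norm{f(t)}_{\A^0_\rho}\lsm_\rho h(t)$.

\subsection{Analytic Wiener estimates}

\begin{lem}[Products and exponentials]\label{lem:algebra}
Fix $\rho\ge0$ and abbreviate $\norm\cdot_k=\norm\cdot_{\A^k_\rho}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We have $\norm f_{L^\infty}\le\norm f_0$ and $\norm{\overline f}_k=\norm f_k$. If $\rho'>\rho$, then $\norm f_k\lsm_{k,\rho'-\rho}\norm f_{\A^0_{\rho'}}$.
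\item We have $\norm{fg}_1\le\norm f_1\norm g_0+\norm f_0\norm g_1$, and $\norm{fg}_k\le\norm f_k\norm g_k$ for $k=0,1$.
\item If $k\in\{0,1\}$ and $\norm f_k,\norm g_k\le M$, then for every integer $\mu\ge1$,
\[
\norm{e^f-e^g}_k\le e^M\norm{f-g}_k,\qquad
\Big\|e^f-\sum_{m=0}^{\mu-1}\frac{f^m}{m!}\Big\|_k\le e^M\norm f_k^\mu.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Fourier inversion, the evenness of the weight, and the boundedness of $\jb\xi^ke^{-(\rho'-\rho)\jb\xi}$. For (ii), use $|\widehat{fg}|\le\frac12|\widehat f|*|\widehat g|$ and $\jb\xi\le\jb\eta+\jb{\xi-\eta}$. For (iii), apply (ii) to each term of the exponential series.
\end{proof}

In particular, $\A$ is closed under products, spatial derivatives and conjugation. Bounds of the form $f=O(h)$ may be multiplied and may be differentiated in $y$.

\subsection{Linear and Duhamel estimates}\label{sec:linear}

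Let $U(t,s):=\exp\big(\frac i2(\frac1s-\frac1t)\Delta\big)$, a Fourier multiplier of modulus one. If $\rho>0$ and $F\in L^1([T,\infty);\A^0_\rho)$, then by Duhamel's formula
\[
(\cD F)(t):=-\int_t^\infty U(t,s)F(s)\dd s
\]
is the only solution $Z\in C([T,\infty);\A^0_\rho)$ of
\begin{equation}\label{eq:linear}
\pd_tZ=\frac i{2t^2}\Delta Z+F,\qquad \lim_{t\to\infty}Z(t)=0.
\end{equation}
The equation holds at every smaller radius, where $Z$ is absolutely continuous.

Fix $0<\rho_-<\rho_+<\rho_0$ and a real number $n\ge0$. For $t\ge T\ge2$, define
\[
\zeta(t):=\rho_+-(\rho_+-\rho_-)\Big(\frac Tt\Big)^{\al/2},\qquad
\ep_T:=\frac{2T^{-\al/2}}{\al(\rho_+-\rho_-)}.
\]
Thus $\zeta$ increases from $\rho_-$ to $\rho_+$, and $t^{-1-\al/2}=\ep_T\zeta'(t)$. From now on, a function of time is measured at this moving radius:
\[
\norm{f(t)}_k:=\norm{f(t)}_{\A^k_{\zeta(t)}}.
\]
For forcing terms $F$ and corrections $Z$ we use the norms
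\begin{equation}\label{eq:norms}
\begin{aligned}
\norm F_\cN&:=\int_T^\infty t^n\Big[\norm{F(t)}_1+t^{1-\al/2}\norm{\re F(t)}_0\Big]\dd t,\\
\norm Z_\cZ&:=\int_T^\infty t^n\Big[t^{-1-\al/2}\norm{Z(t)}_2+t^{-\al}\norm{\re Z(t)}_1\Big]\dd t.
\end{aligned}
\end{equation}
The functions $F\in L^1([T,\infty);\A^1_{\rho_-})$ with $\norm F_\cN<\infty$ form a real Banach space $\cN$.

\begin{lem}[Duhamel estimate]\label{lem:duhamel}
If $\ep_T\le1$ and $F\in\cN$, then
\[
\sup_{t\ge T}t^n\norm{\cD F(t)}_1\le\norm F_\cN,\qquad
\norm{\cD F}_\cZ\le3\ep_T\norm F_\cN.
\]
\end{lem}

\begin{proof}
For $b\ge0$ and $s\ge T$,
\[
\int_T^st^{b-1-\al/2}\jb\xi e^{\zeta(t)\jb\xi}\dd t
\le\ep_Ts^b\int_T^s\pd_t\big(e^{\zeta(t)\jb\xi}\big)\dd t
\le\ep_Ts^be^{\zeta(s)\jb\xi}.
\]
Hence, whenever $|\widehat f(t,\xi)|\le\int_t^\infty|\widehat g(s,\xi)|\dd s$, Fubini's theorem gives
\begin{equation}\label{eq:gain}
\int_T^\infty t^{b-1-\al/2}\norm{f(t)}_{k+1}\dd t\le\ep_T\int_T^\infty s^b\norm{g(s)}_k\dd s.
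\end{equation}

Let $Z=X+iY=\cD F$. Then $|\widehat Z(t,\xi)|\le\int_t^\infty|\widehat F(s,\xi)|\dd s$. This gives the first assertion, since $t^n$ and $\zeta(t)$ are nondecreasing. By \eqref{eq:gain} with $(k,b)=(1,n)$, it also gives
\begin{equation}\label{eq:first-half}
\int_T^\infty t^{n-1-\al/2}\norm{Z(t)}_2\dd t\le\ep_T\norm F_\cN.
\end{equation}
To estimate $X$, we integrate the real part of \eqref{eq:linear}:
\[
X(t)=\int_t^\infty\Big[\frac1{2s^2}\Delta Y(s)-\re F(s)\Big]\dd s.
\]
Now \eqref{eq:gain} with $(k,b)=(0,n+1-\al/2)$, followed by \eqref{eq:first-half}, yields
\begin{align*}
\int_T^\infty t^{n-\al}\norm{X(t)}_1\dd t
&\le\ep_T\int_T^\infty s^n\Big[s^{-1-\al/2}\norm{Z(s)}_2+s^{1-\al/2}\norm{\re F(s)}_0\Big]\dd s\\
&\le2\ep_T\norm F_\cN.
\end{align*}
Adding \eqref{eq:first-half} proves the second assertion.
\end{proof}

\subsection{The logarithmic phase equation}\label{sec:phase}

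Expanding \eqref{eq:residual} shows that the equation $\cR(\Phi+Z)=0$ is the same as
\begin{equation}\label{eq:Z}
\pd_tZ=\frac i{2t^2}\Delta Z+N(Z),
\end{equation}
where
\[
N(Z):=i\cR(\Phi)+\frac i{t^2}\nabla\Phi\cdot\nabla Z+\frac i{2t^2}\nabla Z\cdot\nabla Z
-i\la t^{-\al}e^{p\re\Phi}\big(e^{p\re Z}-1\big).
\]

To pass from large times to all times, we use the following theorem of Tsutsumi \cite{Tsutsumi}; see also \cite[Section 4.6]{Cazenave}. An \emph{$L^2$ solution} on an interval $I$ is a solution of \eqref{eq:nls} in $C(I;L^2)\cap L^{4(p+2)/(dp)}_{\rm loc}(I;L^{p+2})$.

\begin{thm}[$L^2$ Cauchy theory]\label{thm:cauchy}
Let $0<p<4/d$ and $\la\in\R$. Every datum in $L^2$, prescribed at any time, generates an $L^2$ solution on $\R$. Two $L^2$ solutions on an interval which agree at one time agree on that interval.
\end{thm}

\section{The phase correction for \texorpdfstring{$0<p<2/d$}{0 < p < 2/d}}

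In this section, $\Phi$ is any phase on a half-line $[T_0,\infty)$, $T_0\ge2$, such that
\begin{equation}\label{eq:H}
\nabla\re\Phi=O(1),\qquad \nabla\Phi=O(t^{1-\al}),\qquad e^{p\re\Phi}=O(1).
\end{equation}
The radius $\rho_0$ enters only through the meaning of $O(\cdot)$.

\begin{prop}[Existence and uniqueness of the correction]\label{prop:correction}
Assume \eqref{eq:H}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Suppose that $\cR(\Phi)=O(t^{-n-2})$ with $n>0$, and let $0<\rho<\rho_0$. For $T$ large, $\Phi$ has a final-state correction $Z\in C^1([T,\infty);\A^0_\rho)$ with
\[
\norm{Z(t)}_{\A^0_\rho}\le t^{-n},\qquad \pd_tZ\in L^1([T,\infty);\A^0_\rho).
\]
\item Any two final-state corrections of $\Phi$ agree for all large $t$.
\end{enumerate}
\end{prop}

\subsection{Nonlinear estimates}

\begin{lem}[Difference estimate]\label{lem:nonlinear}
Assume \eqref{eq:H}. There is a constant $C_0$, independent of $T\ge T_0$, with the following property. If $\norm{Z_j}_\cZ<\infty$ and $\sup_{t\ge T}\norm{Z_j(t)}_1\le1$ for $j=1,2$, and $V=Z_1-Z_2$, then
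\[
\norm{N(Z_1)-N(Z_2)}_\cN\le C_0\Big[\norm V_\cZ+\norm{Z_1+Z_2}_\cZ\sup_{t\ge T}\norm{V(t)}_1\Big].
\]
\end{lem}

\begin{proof}
We have $N(Z_1)-N(Z_2)=G_1+G_2+G_3$, where
\begin{gather*}
G_1=\frac i{t^2}\nabla\Phi\cdot\nabla V,\qquad
G_2=\frac i{2t^2}\nabla(Z_1+Z_2)\cdot\nabla V,\\
G_3=-i\la t^{-\al}e^{p\re\Phi}\big(e^{p\re Z_1}-e^{p\re Z_2}\big).
\end{gather*}
We estimate these terms at a fixed time by Lemma \ref{lem:algebra}. The constants do not depend on $T$, because $\zeta(t)\le\rho_+<\rho_0$. Since
\[
\re G_1=-t^{-2}\big(\nabla\re\Phi\cdot\nabla\im V+\nabla\im\Phi\cdot\nabla\re V\big),
\]
the first two bounds in \eqref{eq:H} give
\[
\norm{G_1}_1\lsm t^{-1-\al}\norm V_2,\qquad
t^{1-\al/2}\norm{\re G_1}_0\lsm t^{-1-\al/2}\norm V_1+t^{-3\al/2}\norm{\re V}_1.
\]
The first inequality in Lemma \ref{lem:algebra}(ii) gives
\[
\norm{G_2}_1+t^{1-\al/2}\norm{\re G_2}_0\le2t^{1-\al/2}\norm{G_2}_1
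\lsm t^{-1-\al/2}\big(\norm V_2+\norm{Z_1+Z_2}_2\norm V_1\big).
\]
Finally, by Lemma \ref{lem:algebra}(iii) and the last bound in \eqref{eq:H},
\[
\norm{G_3}_1\lsm t^{-\al}\norm{\re V}_1,\qquad \re G_3=0.
\]
It remains to multiply by $t^n$, integrate, and compare with \eqref{eq:norms}.
\end{proof}

\subsection{The asymptotic fixed point}

\begin{proof}[Proof of Proposition \ref{prop:correction}]
For (i), take $\rho<\rho_-<\rho_+<\rho_0$. Since $N(0)=i\cR(\Phi)=O(t^{-n-2})$, we have $\norm{N(0)}_\cN\lsm T^{-\al/2}$. Choose $T$ so large that
\[
\norm{N(0)}_\cN\le\frac12,\qquad \ep_T\le1,\qquad 9C_0\ep_T\le\frac12.
\]
For $F_1,F_2$ in the closed unit ball of $\cN$, Lemmas \ref{lem:duhamel} and \ref{lem:nonlinear} give
\[
\norm{N(\cD F_1)-N(\cD F_2)}_\cN\le C_0(3\ep_T+6\ep_T)\norm{F_1-F_2}_\cN\le\frac12\norm{F_1-F_2}_\cN.
\]
Thus $F\mapsto N(\cD F)$ is a contraction of this ball into itself. Let $F$ be its fixed point, and put $Z=\cD F$. Then $Z$ solves \eqref{eq:Z} and is continuous in $\A^1_{\rho_-}$, with norm at most $t^{-n}$. Consequently $F=N(Z)$ is continuous, as well as integrable, in $\A^0_{\rho_-}$. By \eqref{eq:Z}, $\pd_tZ$ is continuous and integrable in $\A^0_\rho$.

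For (ii), let $Z_1,Z_2$ be two corrections. After decreasing $\rho_0$ and increasing $T_0$, both satisfy Definition \ref{def:class} with $(T,\rho)=(T_0,\rho_0)$. Then $\Phi+Z_2$ satisfies \eqref{eq:H}, its residual is zero, and $Z=X+iY:=Z_1-Z_2$ is a correction of it. We rename this phase $\Phi$, so that $N(0)=0$.

The real part of \eqref{eq:Z} is
\[
\pd_tX=-t^{-2}\nabla\im\Phi\cdot\nabla X
-t^{-2}\Big(\frac12\Delta Y+\nabla\re\Phi\cdot\nabla Y+\nabla X\cdot\nabla Y\Big).
\]
The expression in parentheses is $O(1)$. If $X=O(t^{-b})$ with $b\ge0$, integration from infinity therefore gives $X=O(t^{-b-\al}+t^{-1})$. Starting from $b=0$, we reach $X=O(t^{-1})$ in finitely many steps.

Now take $n=0$ and any $0<\rho_-<\rho_+<\rho_0$. The bounds $Z=O(1)$ and $X=O(t^{-1})$ show that $\norm Z_\cZ<\infty$. For $T$ large we also have $\sup_{t\ge T}\norm{Z(t)}_1\le1$, so Lemma \ref{lem:nonlinear}, applied to $Z$ and $0$, gives $\norm{N(Z)}_\cN\le2C_0\norm Z_\cZ$. In particular $N(Z)$ is integrable, and $Z=\cD N(Z)$ by uniqueness for \eqref{eq:linear}. Lemma \ref{lem:duhamel} now gives
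\[
\norm Z_\cZ\le6C_0\ep_T\norm Z_\cZ.
\]
Hence $Z=0$ on $[T,\infty)$ once $T$ is large enough.
\end{proof}

\section{Fuchsian profiles for \texorpdfstring{$0<p<2/d$}{0 < p < 2/d}}

Let $W=e^\Psi$ be admissible. Put $\tau=t^{-\al}$, so that $t^{1-\al}=\tau^{-\gamma}$ and $t^{-1}=\tau^{1+\gamma}$. For a phase $\Phi=L(\tau,y)-it^{1-\al}S(\tau,y)$ with $S$ real-valued, substitution in \eqref{eq:residual} gives
\begin{equation}\label{eq:split}
\cR(\Phi)=-\tau\cR_S-i\tau^{1+\gamma}\cR_L,
\end{equation}
where
\begin{align*}
\cR_L&:=\al\tau\pd_\tau L+\tau\nabla S\cdot\nabla L+\frac\tau2\Delta S+\frac i2\tau^{1+\gamma}Q(L),\\
\cR_S&:=\al(\tau\pd_\tau-\gamma)S+\frac\tau2|\nabla S|^2+\la e^{p\re L}.
\end{align*}
Following \cite{SW}, we solve $\cR_L=\cR_S=0$ by formal series
\[
L=\sum_{\nu\in E}\tau^\nu L_\nu(r,y),\qquad S=\sum_{\nu\in E}\tau^\nu S_\nu(r,y),\qquad r=\log\tau.
\]
Here $E:=\{\ell_1+\ell_2\gamma:\ell_1,\ell_2=0,1,2,\dots\}$, and $L_\nu,S_\nu$ are polynomials in $r$. Given a real-valued $C_+\in\A^0_{\rho_0}$, we impose
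\begin{equation}\label{eq:start}
L_0=\Psi,\qquad S_0=\frac{\la|W|^p}{1-\al},\qquad S_\gamma|_{r=0}=C_+.
\end{equation}
Let $[\,\cdot\,]_\nu$ denote the polynomial multiplying $\tau^\nu$ in a formal series. The first two conditions in \eqref{eq:start} give $[\cR_L]_0=[\cR_S]_0=0$. For $\nu>0$, the equations $[\cR_L]_\nu=[\cR_S]_\nu=0$ read
\begin{align}
\al(\nu+\pd_r)L_\nu&=-\Big[\tau\nabla S\cdot\nabla L+\frac\tau2\Delta S+\frac i2\tau^{1+\gamma}Q(L)\Big]_\nu,\label{eq:recL}\\
\al(\nu-\gamma+\pd_r)S_\nu&=-\Big[\frac\tau2|\nabla S|^2+\la|W|^p\sum_{m\ge1}\frac{(p\re(L-\Psi))^m}{m!}\Big]_\nu.\label{eq:recS}
\end{align}
Proposition \ref{prop:expansion} shows that they determine all the coefficients explicitly.

\begin{defn}[Truncated Fuchsian profiles]\label{def:profile}
For an integer $\mu>\gamma$, let $L^{(\mu)}$ and $S^{(\mu)}$ be the sums of the terms with $\nu<\mu$ in the series given by \eqref{eq:start}--\eqref{eq:recS}. For $t\ge2$, set
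\[
\Phi^{(\mu)}(t,y):=L^{(\mu)}(t^{-\al},y)-it^{1-\al}S^{(\mu)}(t^{-\al},y).
\]
\end{defn}

For $\la=1$, $p\le1/d$ and $\mu>2\gamma$, these are the profiles of \cite[Section 4]{SW}, which are defined by the same equations and the same normalization.

\begin{thm}[Modified wave operator for a Fuchsian profile]\label{thm:profile}
Let $0<p<2/d$. There is a global $L^2$ solution $u$ of \eqref{eq:nls}, determined by $(\Psi,C_+)$, for which the following statements hold whenever $\mu>\gamma$ is an integer and
\begin{equation}\label{eq:kappa}
1-\al<\kappa<\al\mu\qquad\text{or}\qquad(\mu,\kappa)=(1,\al).
\end{equation}
\begin{enumerate}
\item For every $0<\rho<\rho_0$, there are $T\ge2$ and a final-state correction $Z\in C^1([T,\infty);\A^0_\rho)$ of $\Phi^{(\mu)}$ such that $u=u_{\Phi^{(\mu)}+Z}$ for $t\ge T$. It satisfies $\pd_tZ\in L^1([T,\infty);\A^0_\rho)$ and
\begin{equation}\label{eq:rates}
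\norm{\re Z(t)}_{\A^0_\rho}\lsm t^{-\kappa},\qquad \norm{Z(t)}_{\A^0_\rho}\lsm t^{1-\al-\kappa}.
\end{equation}
\item Let $2\le q\le\infty$ and $\theta=d(\frac12-\frac1q)$. For large $t$,
\begin{align*}
\norm{u(t)-u_{\Phi^{(\mu)}}(t)}_{L^q}&\lsm\norm W_{L^q}\,t^{-\theta+1-\al-\kappa},\\
\big\||u(t)|-|u_{\Phi^{(\mu)}}(t)|\big\|_{L^q}&\lsm\norm W_{L^q}\,t^{-\theta-\kappa},\\
\big|t^\theta\norm{u(t)}_{L^q}-\norm W_{L^q}\big|&\lsm\norm W_{L^q}\,t^{-\al}.
\end{align*}
\item The solution class of $\Phi^{(\mu)}$ consists of $u$ alone.
\end{enumerate}
\end{thm}

\begin{remark}[The range of exponents]
Since $\al\gamma=1-\al$, the interval in \eqref{eq:kappa} is not empty. The value $\mu=1$ is allowed only when $\gamma<1$, that is, when $\al>1/2$. Thus $\kappa>1-\al$ in both cases of \eqref{eq:kappa}.
\end{remark}

\subsection{Truncated Fuchsian expansion}

\begin{prop}[Coefficients and residual]\label{prop:expansion}
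The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The equations \eqref{eq:start}--\eqref{eq:recS} have a unique solution. For $\nu>0$, the polynomials $L_\nu$ and $S_\nu$ have coefficients in $\A$, and $S_\nu$ is real-valued.
\item For $0<\nu<1$ we have $L_\nu=S_\nu=0$, except that $S_\gamma=C_+$ if $\gamma<1$. The coefficient $L_1$ is independent of $r$, and so is $S_1$ if $\gamma\ne1$.
\item The phase $\Phi^{(\mu)}$ satisfies \eqref{eq:H}, and
\[
L^{(\mu)}-\Psi=O(t^{-\al}),\qquad \cR(\Phi^{(\mu)})=O(t^{-\al\mu}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For (i), note that $E$ is closed under addition and has finitely many elements in each bounded set. We may therefore argue by induction on $\nu\in E$. The right side of \eqref{eq:recL} involves only coefficients of index less than $\nu$. The right side of \eqref{eq:recS} involves only these and $L_\nu$, and it is real. Both are finite sums in which $\Psi$ appears only through $\nabla\Psi$ and $|W|^p$, so they are polynomials with coefficients in $\A$. For real $c\ne0$, the operator $c+\pd_r$ is invertible on polynomials, with inverse $\sum_{j\ge0}(-1)^jc^{-j-1}\pd_r^j$. This determines $L_\nu$, and then $S_\nu$ if $\nu\ne\gamma$. If $\nu=\gamma$, we integrate \eqref{eq:recS} in $r$, and \eqref{eq:start} fixes the constant.

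For (ii), the right side of \eqref{eq:recL} vanishes for $0<\nu<1$, and hence so does that of \eqref{eq:recS}. For $\nu=1$, the two right sides are
\[
-\nabla S_0\cdot\nabla\Psi-\frac12\Delta S_0
\qquad\text{and}\qquad
-\frac12|\nabla S_0|^2-\la p|W|^p\re L_1.
\]
The claims follow from the formula for the inverse of $c+\pd_r$.

For (iii), we use that $\tau^\nu|r|^j\lsm\tau^{\nu'}$ for $\nu'<\nu$ and $0<\tau\le1$. Together with (ii), this gives $\Omega:=L^{(\mu)}-\Psi=O(\tau)$ and $S^{(\mu)}=O(1)$. By Lemma \ref{lem:algebra}(iii),
\[
e^{p\re\Phi^{(\mu)}}=e^{p\re L^{(\mu)}}=|W|^p\sum_{m=0}^{\mu-1}\frac{(p\re\Omega)^m}{m!}+O(\tau^\mu).
\]
These bounds imply \eqref{eq:H}. They also show that, up to $O(\tau^\mu)$, the quantities $\cR_L$ and $\cR_S$ for the truncated pair are finite sums of terms $\tau^\nu r^jf(y)$ with $f\in\A$. The terms with $\nu<\mu$ are the same as for the full formal series, because neither the discarded coefficients nor the powers $(\re\Omega)^m$ with $m\ge\mu$ contribute to them. Hence they vanish. Thus $\cR_L$ and $\cR_S$ are $O(\tau^{\mu-1})$, and \eqref{eq:split} gives $\cR(\Phi^{(\mu)})=O(\tau^\mu)$.
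\end{proof}

\subsection{Construction, convergence, and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
\emph{Step 1: change of the truncation order, and uniqueness.} For an integer $\mu'\ge\mu$, consider the finite sum
\[
D:=\Phi^{(\mu')}-\Phi^{(\mu)}=\sum_{\nu\in E,\ \mu\le\nu<\mu'}t^{-\al\nu}\big(L_\nu-it^{1-\al}S_\nu\big).
\]
Since the $S_\nu$ are real,
\begin{equation}\label{eq:D}
\re D=O(t^{-\kappa}),\qquad D=O(t^{1-\al-\kappa}),\qquad \pd_tD=O(t^{-\al-\kappa}).
\end{equation}
For $(\mu,\kappa)=(1,\al)$, this uses that $L_1$ and $S_1$ contain no logarithm. As $\kappa>1-\al$, the function $D$ tends to zero and $\pd_tD$ is integrable. Hence $Z'$ is a final-state correction of $\Phi^{(\mu')}$ if and only if $Z'+D$ is one of $\Phi^{(\mu)}$. So all the phases $\Phi^{(\mu)}$, $\mu>\gamma$, have the same solution class. By Proposition \ref{prop:correction}(ii) and Theorem \ref{thm:cauchy}, this class has at most one element.

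\emph{Step 2: existence.} Choose $\mu'\ge\mu$ with $\al\mu'\ge\kappa+2$. By Proposition \ref{prop:expansion}(iii), we may apply Proposition \ref{prop:correction}(i) to $\Phi^{(\mu')}$ with $n=\kappa$. Let $Z'$ be the resulting correction. By \eqref{eq:D}, $Z:=Z'+D$ is a correction of $\Phi^{(\mu)}$ with the bounds stated in (1).

The function $u:=u_{\Phi^{(\mu)}+Z}$ is a classical solution of \eqref{eq:nls} on $[T,\infty)$, and
\begin{equation}\label{eq:modulus}
|u(t,ty)|=t^{-d/2}|W(y)|\,e^{\re(L^{(\mu)}-\Psi+Z)}\lsm t^{-d/2}|W(y)|.
\end{equation}
We have $W\in L^2\cap L^\infty$, because $|W|^p$ is bounded. So $u$ is bounded, and it is continuous in $L^2$ by dominated convergence in the variable $y$. It is therefore an $L^2$ solution, and it extends to $\R$ by Theorem \ref{thm:cauchy}. By Step 1, the extension does not depend on $\mu$, $\kappa$, $\rho$ or $T$. This proves (1) and (3).

\emph{Step 3: the $L^q$ asymptotics.} Put $v=u_{\Phi^{(\mu)}}$. As in \eqref{eq:modulus}, $|v(t,x)|\lsm t^{-d/2}|W(x/t)|$, and the right side has $L^q$ norm $t^{-\theta}\norm W_{L^q}$. With $Z$ evaluated at $(t,x/t)$,
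\[
u-v=v\,(e^Z-1),\qquad |u|-|v|=|v|\,(e^{\re Z}-1).
\]
The first two estimates in (2) now follow from \eqref{eq:rates} and Lemma \ref{lem:algebra}(i). The third does not involve $\mu$ or $\kappa$, so we may take $\mu\ge2$ and $\kappa\ge\al$. Then the exponential in \eqref{eq:modulus} differs from $1$ by at most $Ct^{-\al}$, uniformly in $y$, and the estimate follows.
\end{proof}

\subsection{The ODE-type profile and the proof of the main theorem}\label{sec:final}

We first recall the classes of \cite[Definitions 3.1 and 4.3]{SW}. Fix $0<\rho_*<\rho_1<\rho_0$. Each class consists of the waves $u_{\Phi+Z}$ such that, for some $T\ge2$ and $\rho\in(\rho_*,\rho_1)$, the function $Z$ lies in $C([T,\infty);\A^k_\rho)$ and
\begin{equation}\label{eq:SWclass}
\sup_{t\ge T}\Big[t^\kappa\norm{\re Z(t)}_{\A^k_\rho}+t^{\kappa+\al-1}\norm{\im Z(t)}_{\A^k_\rho}\Big]<\infty,
\qquad Z=\cD N(Z).
\end{equation}
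The integral equation is required at every radius in $(\rho_*,\rho)$. In the ODE-type class, $\Phi$ is the ODE-type phase, $k=1$ and $\kappa=\al$. In the Fuchsian classes, $\Phi=\Phi^{(\mu)}$ with $\mu>2\gamma$, $k=4$ and $1-\al<\kappa<\al(\mu+1)-1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p>1/d$, then $\gamma<1$, and we take $\mu=1$ and $C_+=-S_0$. By Proposition \ref{prop:expansion}(ii),
\[
\Phi^{(1)}=\Psi-it^{1-\al}(1-\tau^\gamma)S_0=\Psi-i\la\frac{t^{1-\al}-1}{1-\al}|W|^p,
\]
which is the ODE-type phase. If $p\le1/d$, we take $C_+=0$. In both cases, Theorem \ref{thm:profile} gives existence, uniqueness, independence of $\mu$ and, with $q=2$, convergence in $L^2$.

It remains to compare the classes. The pairs $(\mu,\kappa)$ in \eqref{eq:SWclass} satisfy \eqref{eq:kappa}, since $\al(\mu+1)-1<\al\mu$. Let $Z$ be given by Theorem \ref{thm:profile}(1) at a radius in $(\rho_1,\rho_0)$. By Lemma \ref{lem:algebra}(i), it obeys the bound in \eqref{eq:SWclass}, and $N(Z)=\pd_tZ-\frac i{2t^2}\Delta Z$ is integrable in $\A^k_{\rho_1}$. Hence $Z=\cD N(Z)$ by uniqueness for \eqref{eq:linear}, and $u$ belongs to the class of \cite{SW}.

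Conversely, suppose that $Z$ satisfies \eqref{eq:SWclass}. At any smaller radius, $Z$ tends to zero and $N(Z)$ is continuous, so the integral equation shows that $Z$ is $C^1$ and solves \eqref{eq:Z}. Thus $Z$ is a final-state correction. By the argument following \eqref{eq:modulus}, $u_{\Phi+Z}$ extends to an element of the solution class of $\Phi$, and this element is $u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barab}
J. E. Barab, \emph{Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation}, J. Math. Phys. \textbf{25} (1984), 3270--3273.

\bibitem{CG}
R. Carles and C. Gallo, \emph{WKB analysis of generalized derivative nonlinear Schr\"odinger equations without hyperbolicity}, Math. Models Methods Appl. Sci. \textbf{27} (2017), 1727--1742; arXiv:1612.04149.

\bibitem{Cazenave}
T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., Providence, 2003.

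\bibitem{Ferriere}
G. Ferriere, \emph{WKB analysis of the logarithmic nonlinear Schr\"odinger equation in an analytic framework}, arXiv:2011.12198.

\bibitem{GO}
J. Ginibre and T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger and Hartree equations in space dimension $n\ge2$}, Comm. Math. Phys. \textbf{151} (1993), 619--645.

\bibitem{GV}
J. Ginibre and G. Velo, \emph{Long range scattering and modified wave operators for some Hartree type equations III. Gevrey spaces and low dimensions}, J. Differential Equations \textbf{175} (2001), 415--501; arXiv:math/0003022.

\bibitem{Grenier}
E. Grenier, \emph{Semiclassical limit of the nonlinear Schr\"odinger equation in small time}, Proc. Amer. Math. Soc. \textbf{126} (1998), 523--530.

\bibitem{HKN}
N. Hayashi, E. I. Kaikina and P. I. Naumkin, \emph{Large time behavior of solutions to the generalized derivative nonlinear Schr\"odinger equation}, Discrete Contin. Dynam. Systems \textbf{5} (1999), 93--106.

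\bibitem{KM}
M. Kawamoto and H. Mizutani, \emph{Large-data modified wave operators for the defocusing nonlinear Schr\"odinger equation in one space dimension with subcritical long-range nonlinearity}, arXiv:2609.12518.

\bibitem{Kichenassamy}
S. Kichenassamy, \emph{Fuchsian reduction: applications to geometry, cosmology, and mathematical physics}, Birkh\"auser, Boston, 2007.

\bibitem{LL}
Z. Lei and F. Lin, \emph{Global mild solutions of Navier-Stokes equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 1297--1304.

\bibitem{Ozawa}
T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. \textbf{139} (1991), 479--493.

\bibitem{SW}
J. Shen and Y. Wu, \emph{Modified wave operators for nonlinear Schr\"odinger equations in the full subcritical long range regime}, arXiv:2609.11095.

\bibitem{SW2}
J. Shen and Y. Wu, \emph{Modified wave operators for the critical long-range nonlinear Schr\"odinger equation}, arXiv:2611.31754.

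\bibitem{Strauss}
W. A. Strauss, \emph{Nonlinear scattering theory}, in: Scattering Theory in Mathematical Physics, Reidel, Dordrecht, 1974, 53--78.

\bibitem{Tsutsumi}
Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. \textbf{30} (1987), 115--125.

\end{thebibliography}

\end{document}
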